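\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fr}{\mathfrak}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
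\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Almost complex and complex structures\\ on real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which flag manifolds of real simple Lie algebras admit an almost
complex structure, and which have a stably complex tangent bundle. No
invariance is assumed and every real form is covered. We also prove that,
outside the families $\so(p,q)$ and $\spp(p,q)$, every almost complex flag
manifold of a simple Lie algebra admits a complex structure.
\end{abstract}

\section{Introduction}

The flag manifolds of a real semisimple Lie algebra $\mg$ are the compact
homogeneous spaces $\F_\Theta=G/P_\Theta=K/K_\Theta$, one for each proper
subset $\Theta$ of the simple restricted roots. Here $P_\Theta$ is a parabolic
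subgroup and $K$ is a maximal compact subgroup. Spheres, real and quaternionic
Grassmannians, real quadrics and Stiefel manifolds are examples. If $\mg$ is
complex, the flag manifolds are projective varieties. We ask which of the
others are almost complex, and which are complex manifolds.

Freitas, del Barco and San Martin \cite{FBS} studied this question for split
$\mg$ and for structures invariant under $K$, where it is a problem about the
isotropy representation. Without invariance, answers were known for particular
families: spheres \cite{BS}, quaternionic projective spaces and Grassmannians
\cite{Ma,HS}, and real Grassmannians \cite{Sa,Ta}. The maximal flags of rank two
are isoparametric hypersurfaces, and complex structures on them are constructed
in \cite{TY,QTY,GTY}. The most general non-existence theorems are those of
Gauduchon, Moroianu and Semmelmann \cite{GMS} and of Moroianu and Semmelmann
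\cite{MS}. They concern simply connected homogeneous spaces of positive Euler
characteristic, and few real flag manifolds are of this kind.

We settle the almost complex question for all flag manifolds of all real simple
Lie algebras. From now on \emph{$\mg$ is simple, non-compact and not complex}.
A manifold is \emph{weakly complex} if the sum of its tangent bundle and some
trivial bundle has a complex structure.

The simple roots $\alpha_1,\dots,\alpha_l$ are numbered as in Bourbaki. For
$\so(p,q)$, $\su(p,q)$ and $\spp(p,q)$, with $p\le q$, a flag manifold is a
connected component of the space of isotropic flags
$0=V_0\subset V_1\subset\dots\subset V_r$ of a given \emph{type}
$(k_1,\dots,k_r)$, where $k_i=\dim V_i/V_{i-1}\geq 1$. We put
$k=k_1+\dots+k_r\le p$. A type with $k=p$ is called \emph{admissible} if it is
one of
\[
(p),\qquad (1,\dots,1),\qquad (2,2),\qquad (3,3),\qquad
(1,p-1)\text{ or }(p-1,1)\text{ with $p$ even}.
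\]

\begin{theorem}\label{teo1}
A flag manifold $\F_\Theta$ of $\mg$ is weakly complex if and only if it is
maximal ($\Theta=\emptyset$) or belongs to the following list:
\begin{itemize}
\item $\sll(n,\R)$: the spaces $\R P^{n-1}$ with $n$ even, $\Gr_2(\R^4)$ and
$\Gr_3(\R^6)$;
\item $\so(p,q)$: the admissible types, the types $(1,\dots,1)$ if $p+q$ is
even, and the type $(p-1)$ if $q$ is even;
\item $\su(p,q)$: the types with $k\ge p-1$ and the types $(1,\dots,1)$;
\item $\spp(p,q)$: the types $(p)$ and $(p-1)$;
\item $\spp(n,\R)$, $\so^*(2n)$ with $n\ge5$, $\fr e_{6(-14)}$ and
$\fr e_{7(-25)}$: $\Theta=\{\alpha_{k+1},\dots,\alpha_l\}$ with $k\geq 1$;
\item $\fr f_{4(4)}$, $\fr e_{6(2)}$, $\fr e_{7(-5)}$ and $\fr e_{8(-24)}$:
$\Theta=\{\alpha_1,\alpha_2\}$, the two long simple roots of $F_4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{teo2}
A flag manifold of $\mg$ admits an almost complex structure if and only if it
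is weakly complex, has even dimension, and is none of the following:
\begin{itemize}
\item the maximal flag of $\sll(n,\HH)$ or of $\fr e_{6(-26)}$;
\item the quadric $(S^{p-1}\times S^{q-1})/\pm1$ of $\so(p,q)$ with $p,q$ odd
and $p+q\ne8$.
\end{itemize}
\end{theorem}

For most Lie algebras there is no further obstruction to a complex structure.

\begin{theorem}\label{teo3}
Suppose that $\mg$ is not isomorphic to any $\so(p,q)$ or $\spp(p,q)$. Then a
flag manifold of $\mg$ admits a complex structure if and only if it admits an
almost complex structure.
\end{theorem}

For instance, the twelve exceptional real forms give $522$ pairs
$(\mg,\Theta)$. Exactly nine of these flag manifolds are almost complex, and
all nine are complex. They are the $50$-dimensional flag of $\fr e_{7(-25)}$
and the maximal flags of $\fr g_{2(2)}$, $\fr f_{4(4)}$, $\fr e_{6(6)}$,
$\fr e_{6(2)}$, $\fr e_{6(-14)}$, $\fr e_{7(-5)}$, $\fr e_{8(8)}$ and
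$\fr e_{8(-24)}$.

We do not know whether Theorem \ref{teo3} holds for $\so(p,q)$ and $\spp(p,q)$.
For $\so(1,7)$ it is the Hopf problem on $S^6$; see \cite{En} for an account of
Alp\"oge's recent construction. The maximal flag of $\spp(2,q)$ is treated in
\cite{GTY}.

Most of the work lies in the non-existence part of Theorem \ref{teo1}. We take
from \cite{MS} the reduction to fibres, and from \cite{GMS} the use of the
parity of a twisted Dirac index. As is pointed out in \cite{GMS}, the indices
of homogeneous operators vanish when the isotropy group has smaller rank, which
is the usual situation here. Two further tools are therefore needed. The first
is a bilinear form on the root lattice modulo $2$, which discards almost all
flags of simply laced split algebras. The second uses a path from the identity
to an involution in the isotropy group to map $N\times S^1$ into $\F_\Theta$.
It converts an odd index on $N$ into a non-zero mod $2$ index in dimension $9$
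or $10$.

Section 2 sets up these obstructions and a construction of complex structures.
Section 3 treats maximal flags. Section 4 treats intermediate flags, family by
family, and ends with the proofs of the three theorems.

\section{Notation and preliminary results}

For the structure and the tables of real simple Lie algebras see \cite{Kn}. Let
$\mg=\mk\oplus\fr p$ be a Cartan decomposition with involution $\theta$, let
$\fr a\subset\fr p$ be maximal abelian, and let $\Sigma$ be the set of simple
restricted roots. The group $G$ is connected with finite centre. Its choice
does not affect $\F_\Theta$, and we pass freely to finite coverings of the
groups involved. Let $M$ be the centralizer of $\fr a$ in $K$, so that the
maximal flag is $\F=K/M$. Put $m_\beta=\dim\mg_\beta$ and
$\mk_\beta=(\mg_\beta\oplus\mg_{-\beta})\cap\mk$. If $\langle\Theta\rangle^+$
denotes the positive roots in the span of $\Theta$, then
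\[
\mk_\Theta=\fr m\oplus\sum_{\beta\in\langle\Theta\rangle^+}\mk_\beta ,
\qquad\text{and we put}\qquad
2\rho_\Theta=\sum_{\beta\in\langle\Theta\rangle^+}m_\beta\,\beta .
\]
For $\Delta\subset\Sigma$ let $\mg(\Delta)$ be the subalgebra generated by the
$\mg_{\pm\alpha}$, $\alpha\in\Delta$. For a root $\alpha$ choose
$X_\alpha\in\mg_\alpha$ so that $X_\alpha,\alpha^\vee,-\theta X_\alpha$ is an
$\sll_2$-triple, and put $Z_\alpha=X_\alpha+\theta X_\alpha$. The element
$\gamma_\alpha=\exp(\pi Z_\alpha)\in M$ acts trivially on $\fr m$ and by
$(-1)^{\langle\beta,\alpha^\vee\rangle}$ on $\mg_\beta$.

For real vector bundles over a finite complex $X$ we write $\xi\equiv\xi'$ if
$\xi-\xi'$ lies in the subgroup of $KO(X)$ generated by complex bundles and
trivial bundles. Thus $2\xi\equiv0$ for every $\xi$, and a closed manifold is
weakly complex exactly when $TX\equiv0$. If $H\subset U$ are compact Lie
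groups, an $H$-module and the associated bundle over $U/H$ are denoted by the
same letter. Since $U$-modules give trivial bundles,
\begin{equation}\label{tangent}
T(U/H)\equiv\fr h,\qquad\text{and in particular}\qquad
T\F_\Theta\equiv\mk_\Theta .
\end{equation}
We shall use Sutherland's criterion \cite{Su}: a closed connected
$2n$-manifold is almost complex if it has a stable complex structure whose
Chern number $c_n$ equals the Euler characteristic $\chi$.

\subsection{Obstructions in low degree}

\begin{lemma}\label{basic}
Coverings of a weakly complex manifold are weakly complex, and so are the
fibres of any smooth fibration of it. If $\F_\Theta$ is weakly complex, then:
\begin{enumerate}
\item for every $\Theta'\supset\Theta$ and every connected component $\Delta$
of $\Theta'$, the flag manifold of $\mg(\Delta)$ defined by $\Theta\cap\Delta$
is weakly complex;
\item $\langle2\rho_\Theta,\alpha^\vee\rangle$ is even for all
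$\alpha\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fibre has trivial normal bundle. The manifold in item 1 is a direct factor of
the fibre of $\F_\Theta\to\F_{\Theta'}$. Item 2 is the orientability condition
(compare \cite{PSSS}): by \eqref{tangent}, $\gamma_\alpha$ must have
determinant $1$ on $\mk_\Theta$.
\end{proof}

Let $\mg$ be split and simply laced, of rank at least $2$, with root lattice
$Q$ and inner product normalized by $(\alpha,\alpha)=2$. Take $G$ inside the
simply connected complex group. Then $M=Q/2Q$ and $\pi_1(K)=\Z_2$. The group
$\pi_1(\F)$ is the preimage of $M$ in the universal cover of $K$, and lifts of
$x,y\in M$ have commutator $(-1)^{(x,y)}$; see \cite[Section 3]{ABPTV}. A
homomorphism $\mu:M\to\Z_2$ defines a real line bundle $L_\mu$ over $\F$.

\begin{lemma}\label{form}
If $\bigoplus_jL_{\mu_j}\equiv0$ over $\F$, then the bilinear form
$b(x,y)=\sum_j\mu_j(x)\mu_j(y)$ on $Q/2Q$ is either zero or the reduction of
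$(x,y)$ modulo $2$.
\end{lemma}

\begin{proof}
The vanishing of $w_1$ gives $b(x,x)=0$ for all $x$. If $(x,y)$ is even, lifts
of $x$ and $y$ commute and define a map $T^2\to\F$. On this torus $w_2$ takes
the value $\sum_{i\ne j}\mu_i(x)\mu_j(y)=b(x,y)$. Now $w_2$ is the reduction of
a class $c_1\in H^2(\F;\Z)$, and this group is finite because $K$ is
semisimple. Hence $b(x,y)=0$.

So for each $x$ the linear form $b(x,\cdot)$ is $0$ or $(x,\cdot)$. Each
alternative defines a subgroup of $M$, and a group is not the union of two
proper subgroups.
\end{proof}

\subsection{Index obstructions}

A closed spin $n$-manifold $N$ has an index homomorphism
$\ind_N:KO(N)\to KO^{-n}(\mathrm{pt})$, given by twisted Dirac operators
\cite{LM}. For $n=8,9,10$ the target is $\Z,\Z_2,\Z_2$, and multiplication by
the generator $\eta$ of $KO^{-1}(\mathrm{pt})$ maps each of these groups onto
the next. The index of the real bundle underlying a complex bundle is the
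realification of the complex index in $KU^{-n}(\mathrm{pt})$. It is therefore
even for $n=8$ and zero for $n=9$.

Let $n\in\{8,9\}$. We say that a bundle $\xi$ over $X$ is \emph{detected in
dimension $n$} if there is a map $f:N\to X$ from a closed spin $n$-manifold
such that $\ind_N(1)=0$ and $\ind_N(f^*\xi)$ is non-zero modulo $2$. This
property depends only on the class of $\xi$ under $\equiv$, and it implies
$\xi\not\equiv0$.

\begin{lemma}\label{eight}
The following are detected in dimension $8$: the tangent bundles of $\HH P^2$,
$\Gr_2(\R^6)$, $\OO P^2$ and the oriented Grassmannian
$\widetilde\Gr_3(\R^8)$, and the bundle $\fr u(\xi)$ of skew-Hermitian
endomorphisms of the tautological bundle over $\Gr_2(\C^4)$.
\end{lemma}

\begin{proof}
All the manifolds $N$ used below have positive scalar curvature, so
$\ind_N(1)=0$. On a spin $8$-manifold,
$\ind_N(TN)=24\hat A(N)-\operatorname{sign}(N)$ has the parity of $\chi(N)$.
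The manifolds $\HH P^2$, $G_2/\SO(4)$ and $\Gr_2(\R^6)$ are spin and have
$\chi=3$. For the last one, the spin condition follows from
$w(TN)=(1+w_1+w_2)^6(1+w_1)^{-2}$, where $w_i=w_i(\xi)$.

The manifold $N=G_2/\SO(4)$ of associative $3$-planes $\xi\subset\R^7$ has
normal bundle $\xi^\perp$ in $\widetilde\Gr_3(\R^7)$. Its normal bundle in
$\widetilde\Gr_3(\R^8)$ is thus $\xi^\perp\oplus\xi$, which is trivial. The
normal bundle of $S^8\subset\OO P^2$ is a half-spinor bundle, of index $\pm1$.

Finally, $\Gr_2(\C^4)$ is spin. In terms of Schubert classes,
$p_1=2(\sigma_2+\sigma_{11})$ and
$\operatorname{ch}(\fr u(\xi)\otimes\C)=4+\delta+\delta^2/12$ with
$\delta=\sigma_2-3\sigma_{11}$. The index is
$\delta^2/12-\delta p_1/24=10/12+4/24=1$.
\end{proof}

Let $s_j(\xi)\in H^j(X;\Z_2)$ be the $j$-th power sum of the Stiefel--Whitney
roots of $\xi$. It is additive in $\xi$, and it vanishes for odd $j$ if
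$\xi\equiv0$.

\begin{lemma}\label{loop}
Let $C\subset H\subset U$ be compact Lie groups and let $g_t$ be a
one-parameter subgroup of $U$ which centralizes $C$ and satisfies $g_1\in H$.
Let $V$ be a real $H$-module on which $g_1$ acts as an involution, with
eigenspaces $V_\pm$. Regard $V$ as a bundle over $U/H$ and $V_-$ as a bundle
over $U/C$.
\begin{enumerate}
\item If $V_-$ is detected in dimension $8$, then $V$ is detected in dimension
$9$.
\item Suppose that $g_1$ has finite order and that $g_t$ lies in a compact
semisimple subgroup centralizing $C$. If $V_-$ is detected in dimension $9$,
then $V\not\equiv0$.
\item If $s_3(V_-)^2\ne0$, then $V\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi:(U/C)\times\R/\Z\to U/H$, $(uC,t)\mapsto ug_tH$, is well defined.
The bundle $\Phi^*V$ is the mapping torus of $g_1$, that is,
\[
\Phi^*V=V_+\oplus(\lambda\otimes V_-),
\]
where $\lambda$ is the M\"obius bundle. Let $N\to U/C$ detect $V_-$, and give
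$S^1=\R/\Z$ the bounding spin structure. Then $\ind_{S^1}(1)=0$ and
$\ind_{S^1}(\lambda)=\eta$, so
\[
\ind_{N\times S^1}(1)=0,\qquad
\ind_{N\times S^1}(\Phi^*V)=\eta\cdot\ind_N(V_-)\ne0 .
\]
This proves item 1.

In item 2 there is an $m\geq1$ such that $g_t$, $0\le t\le m$, is a
contractible loop in the centralizer of $C$. After an $m$-fold covering of
$S^1$, the map $N\times S^1\to U/H$ therefore factors through $N$ up to
homotopy. By the index theorem, every complex bundle pulled back from $U/H$ has
complex index zero on $N\times S^1$. So $V\equiv0$ would give
$\ind_{N\times S^1}(\Phi^*V)=0$.

For item 3, let $a=w_1(\lambda)$. Since $a^2=0$, we have
$s_7(\Phi^*V)=s_7(V_+\oplus V_-)+a\,s_6(V_-)$, and $s_6=s_3^2$.
\end{proof}

Let $E=\C^2$ be the standard module of $\SU(2)$. Embed $\SU(2)$ in $\SU(5)$ by
$E\oplus E\oplus\C$ and put
\[
X_0=\SU(5)/\SU(2).
\]

\begin{lemma}\label{nine}
The tangent bundles of $\SU(2n)/\Sp(n)$ for $n\ge3$, of $E_6/F_4$, of
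$\SU(5)/\Sp(2)$ and of $X_0$ are detected in dimension $9$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{loop}(1) with $U=\Un(2n)$, $H=\Sp(n)$,
$C=\Sp(1)\times\Sp(n-1)$ and $V=\spp(n)$. Let $g_t$ act by $e^{i\pi t}$ on the
first quaternionic line and trivially on its complement. On $H/C=\HH P^{n-1}$
the bundle $V_-$ is the tangent bundle. It is detected on $\HH P^2$, whose
normal bundle is complex. The map
\begin{equation}\label{retract}
\Un(2n)\longrightarrow\SU(2n),\qquad u\longmapsto\diag(\det u^{-1},1,\dots,1)\,u,
\end{equation}
commutes with right multiplication by $\SU(2n)$. So $V$ is also detected over
$\SU(2n)/\Sp(n)$.

For $E_6/F_4$ take $C=\Spin(9)$ and $V=\fr f_4$. The central involution of $C$
lies on the circle which centralizes $\Spin(10)$ in $E_6$, and $V_-$ restricts
to $T\OO P^2$ on $F_4/C$. Lemma \ref{loop}(1) applies again.

The space $Y=\SU(5)/\Sp(2)$ is $\SU(6)/\Sp(3)$, because $\Sp(3)$ is transitive
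on $S^{11}$. It fibres over $S^9=\SU(5)/\SU(4)$ with fibre $S^5$. (This
fibration is used to study $TY$, for another purpose, in \cite{KMT}.) Thus $Y$
has cells of dimensions $0,5,9,14$. Since $\widetilde{KO}(S^5)=0$, the stable
class of $TY$ on the $9$-skeleton is pulled back from
$\widetilde{KO}(S^9)=\Z_2$. It comes from the generator, as $TY$ is detected.
Hence \emph{every} map $N^9\to Y$ with $\ind_N(1)=0$ and odd degree over $S^9$
detects $TY$.

As an $\SU(2)$-module, $\spp(2)=3\,\su(2)\oplus\R$. So $TX_0$ is equivalent to
the pullback of $TY$ under $X_0\to Y$. It remains to find a class of degree one
over $S^9$ in the reduced bordism group $\widetilde\Omega_9^{\Spin}(X_0)$.

Choose a class in $H_9(\SU(5);\Z)$ mapping to $[S^9]$, and let $z$ be its image
in $H_9(X_0;\Z)$. In the Atiyah--Hirzebruch spectral sequence, the possible
differentials on $z$ take values in subquotients of $H_7(X_0;\Z_2)$,
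$H_6(X_0;\Z_2)$ and $H_4(X_0;\Z)$. In these degrees $X_0$ has the homology of
the fibre of $X_0\to S^9$, which is the Stiefel manifold $\Spin(6)/\Spin(3)$.
The last two groups therefore vanish, and $H^7(X_0;\Z_2)$ is spanned by a
product $x_3x_4$ of classes of degrees $3$ and $4$. Since
$H^4(\SU(5);\Z_2)=0$, the map $H_7(\SU(5);\Z_2)\to H_7(X_0;\Z_2)$ is zero. By
naturality $d_2z=0$. So $z$ survives and gives the required class.
\end{proof}

\subsection{Torus bundles}

The next lemma is the construction of Samelson \cite{Sam} and Wang \cite{Wa}.

\begin{lemma}\label{wang}
Let $L$ be the centralizer of a torus in a compact connected Lie group $U$, and
let $H$ be a closed subgroup with $[L,L]\subset H\subset L$. Then $U/H$ is
weakly complex. If its dimension is even, it has a $U$-invariant complex
structure.
\end{lemma}

\begin{proof}
The space $U/H$ is a principal torus bundle over the complex flag manifold
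$U/L$, which proves the first claim. In even dimension choose a complex
structure on $\fr l/\fr h$, and let $\fr q_0\subset\fr l_\C$ be the preimage of
its $(0,1)$-space. Let $\fr n$ be the nilradical of a parabolic subalgebra with
Levi factor $\fr l_\C$. Then $\fr q=\fr q_0\oplus\fr n$ is an $H$-invariant
subalgebra with $\fr q+\bar{\fr q}=\fr u_\C$ and
$\fr q\cap\bar{\fr q}=\fr h_\C$.
\end{proof}

\begin{lemma}\label{cayley}
Let $\beta_1,\dots,\beta_k$ be orthogonal roots of maximal length and
multiplicity one, whose coroots span
$\fr a_\Theta=\bigcap_{\alpha\in\Theta}\ker\alpha$. Let $\fr t$ be the span of
the $Z_{\beta_j}$. Then $\fr t$ is abelian and its centralizer in $\mk$ is
$\mk_\Theta\oplus\fr t$. Moreover, the eigenspace of $\ad Z_{\beta_j}$ in
$\mg_\C$ for the eigenvalue $2i$ is a line $\ell_j\subset\fr p_\C$.
\end{lemma}

\begin{proof}
By maximality of the length, the $\sll_2$-triples of the $\beta_j$ commute, and
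$\mg_{\beta_j}$ is the whole $2$-eigenspace of $\ad\beta_j^\vee$. Inside the
complexified triple, $Z_{\beta_j}$ is conjugate to $i\beta_j^\vee$ by a Cayley
transform. This gives the last claim.

The centralizer of $\fr a_\Theta$ preserves each line $\mg_{\beta_j}$. So it
equals $\fr a_\Theta\oplus\fr z$, where $\fr z$ is the centralizer of all the
triples, and $\fr z\cap\mk=\mk_\Theta$. The product of the Cayley transforms
fixes $\fr z$ and maps $(\fr a_\Theta)_\C$ onto $\fr t_\C$. Hence the
centralizer of $\fr t$ in $\mg$ is $\fr t\oplus\fr z$.
\end{proof}

\section{Almost complex and complex structures on maximal flags}

\begin{proposition}\label{maxac}
The maximal flag $\F$ is stably parallelizable. If its dimension is even, it is
almost complex if and only if $\mg$ is not $\sll(n,\HH)$, $\fr e_{6(-26)}$ or
$\so(1,2m+1)$ with $m\ne3$.
\end{proposition}

\begin{proof}
The manifold $\F$ is a principal orbit of $K$ in $\fr p$, with trivial normal
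bundle $K\times_M\fr a$. If $m_\alpha+m_{2\alpha}$ is odd for some
$\alpha\in\Sigma$, then $\F$ is fibred by odd-dimensional spheres. So
$\chi(\F)=0$ and Sutherland's criterion applies.

Otherwise, by the table of multiplicities, $\mg$ is $\so(1,2m+1)$,
$\sll(n,\HH)$ or $\fr e_{6(-26)}$. In the first case $\F=S^{2m}$ with $m\ge2$,
and the claim is the theorem of Borel and Serre \cite{BS}. In the other two
cases all Bruhat cells have dimension divisible by $4$. The total Chern class
$c$ of an almost complex structure would then satisfy
$c^2=c(T\F\otimes\C)=1$. This forces $c=1$, whereas $\chi(\F)>0$.
\end{proof}

The algebras $\fr f_{4(4)}$, $\fr e_{6(2)}$, $\fr e_{7(-5)}$, $\fr e_{8(-24)}$
have restricted root system $F_4$. The long roots have multiplicity $1$ and the
short roots have multiplicity $d=1,2,4,8$. We have $\mk=\mk'\oplus\spp(1)$ with
$\mk'=\spp(3),\su(6),\so(12),\fr e_7$, and $\fr p_\C$ is a sum of
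two-dimensional irreducible modules of $\spp(1)$.

\begin{lemma}\label{product}
For these four algebras and $\Theta=\{\alpha_1,\alpha_2\}$ we have
$\mk=\mk'+\mk_\Theta$, $\mk'\cap\mk_\Theta=\fr m$ and
$\F\cong\F_\Theta\times\SO(3)/\Z_2^2$. In particular $\F_\Theta$ is stably
parallelizable, of dimension $9+12d$.
\end{lemma}

\begin{proof}
Here $\mg(\Theta)=\sll(3,\R)$, and $\mk_\Theta$ is the direct sum of the ideals
$\fr m$ and $\fr s=\mk\cap\mg(\Theta)=\so(3)$. Complete $\alpha_1$ to a set of
four orthogonal long roots and apply Lemma \ref{cayley} to the maximal flag. If
$Z_{\alpha_1}$ were in $\mk'$, the line $\ell_1\subset\fr p_\C$ would be an
$\spp(1)$-module, which is impossible. So the projection $\fr s\to\spp(1)$ is
an isomorphism. Since $\fr m$ commutes with $\fr s$, it lies in $\mk'$. This
proves the two identities.

The fibre $K_\Theta/M$ of $\F\to\F_\Theta$ is the space of ordered triples of
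orthogonal lines in $\fr s$, with base point
$(\mk_{\alpha_1},\mk_{\alpha_2},\mk_{\alpha_1+\alpha_2})$. The
$K_\Theta$-module $\fr s$ is isomorphic to the restriction of the $K$-module
$\spp(1)$. Hence the fibration is trivial.
\end{proof}

For $\mg$ of Hermitian type it is convenient to treat some intermediate flags
together with the maximal one. The root system is $C_l$ or $BC_l$, and its
longest roots $2\lambda_1,\dots,2\lambda_l$ have multiplicity one.

\begin{proposition}\label{hermitian}
Let $\mg$ be of Hermitian type and let
$\Theta=\{\alpha_{k+1},\dots,\alpha_l\}$ with $1\le k\le l$. Then $\F_\Theta$
is weakly complex. If its dimension is even, it admits a complex structure.
\end{proposition}

\begin{proof}
Apply Lemma \ref{cayley} with $\beta_j=2\lambda_j$, $j\le k$. The group
$K_\Theta$ preserves $\mg_{\beta_j}$, so it maps $Z_{\beta_j}$ to
$\pm Z_{\beta_j}$. The centre of $\mk$ acts on $\ell_j$ and $\bar\ell_j$ by
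opposite non-zero scalars, so no element of $K$ exchanges these lines. The sign
is therefore always $+$. Thus $K_\Theta$ lies in the centralizer $L$ of
$\fr t$ and contains $[L,L]$, and Lemma \ref{wang} applies.
\end{proof}

\begin{remark}
This structure is $K$-invariant. For the maximal flag of $\spp(2m,\R)$ its
existence disagrees with \cite[Theorem 1.2]{FBS}, where the Nijenhuis tensor is
evaluated with the bracket of the nilradical instead of that of $\mk$. For
maximal flags of rank two see also \cite[Theorem 3]{QTY}. No result of
\cite{FBS} is used in this paper.
\end{remark}

\begin{proposition}\label{maxc}
A maximal flag of even dimension admits a complex structure if $\mg$ is split,
or of Hermitian type, or has restricted root system $F_4$.
\end{proposition}

\begin{proof}
If $\mg$ is split, $M$ is finite. By Lemma \ref{wang} and inversion, $K$ has a
right-invariant complex structure, and it descends to $K/M$. The Hermitian case
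is Proposition \ref{hermitian}.

Let the root system be $F_4$, with $d\ge2$, and let
$\Theta=\{\alpha_1,\alpha_2\}$. Then $\F_\Theta$ has no Bruhat cell of
dimension one, so it is simply connected. By Lemma \ref{product},
$\F_\Theta=K'/H$, where $K'$ and $H$ are the connected groups with Lie algebras
$\mk'$ and $\fr m$. Apply Lemma \ref{cayley} to four orthogonal long roots, and
let $L$ be the centralizer in $K'$ of the projection of $\fr t$ to $\mk'$. Then
$[L,L]\subset H\subset L$. By Lemma \ref{wang}, $(K'\times\SO(3))/H$ has an
invariant complex structure. Its quotient by the free left action of
$\Z_2^2\subset\SO(3)$ is diffeomorphic to $\F$.
\end{proof}

\section{Almost complex and complex structures on intermediate flags}

\subsection{Flags of $\sll(n,\R)$, $\sll(n,\HH)$, $\so(p,q)$, $\su(p,q)$ and
$\spp(p,q)$}

Let $\D$ be $\R$, $\C$ or $\HH$. Fix a type $(k_1,\dots,k_r)$ and put
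$k_0=p-k$. Let $B$ be the manifold of orthogonal decompositions
$\D^p=\xi_0\oplus\xi_1\oplus\dots\oplus\xi_r$ with $\dim\xi_i=k_i$. Write
$\xi=\xi_1\oplus\dots\oplus\xi_r$. Let $\fr u(\cdot)$ and $\Herm(\cdot)$ denote
the bundles of skew-Hermitian and Hermitian endomorphisms. Put
\[
\zeta=\varepsilon\,\xi\oplus\fr u(\xi_1)\oplus\dots\oplus\fr u(\xi_r),
\]
where $\varepsilon\in\{0,1\}$, and $\varepsilon=0$ unless $\D=\R$. If $k_0=0$,
then $\xi$ is trivial and $\zeta\equiv TB$ by \eqref{tangent}.

\begin{lemma}\label{zeta}
We have $\zeta\equiv0$ exactly in the following cases:
\begin{itemize}
\item $\D=\R$: the type is admissible; or it is $(1,\dots,1)$ and
$\varepsilon=0$; or it is $(p-1)$ and $p+\varepsilon$ is even.
\item $\D=\C$: $k_0\le1$, or the type is $(1,\dots,1)$.
\item $\D=\HH$: the type is $(p)$ or $(p-1)$; or it is $(1,\dots,1)$ and
$k_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
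Divide $\{1,\dots,p\}$ into blocks $I_0,\dots,I_r$ of sizes $k_0,\dots,k_r$.

\emph{Case $\D=\R$.} Here $\fr u(\xi_i)=\Lambda^2\xi_i$. For the type $(p-1)$
we have $\zeta\equiv\varepsilon\xi_0+T\R P^{p-1}\equiv(p+\varepsilon)\xi_0$.
For the types $(2,2)$ and $(3,3)$ put $L=\det\xi_1=\det\xi_2$. Then
$\Lambda^2\xi_1\oplus\Lambda^2\xi_2$ is $2L$ and $6L$, respectively. The other
listed cases are immediate, and so is the converse for $p\le2$.

Let $p\ge3$ and $\zeta\equiv0$. Pull $\zeta$ back to the maximal flag of
$\sll(p,\R)$ and apply Lemma \ref{form}. The group $Q/2Q$ consists of the
vectors of even weight in $\Z_2^p$. The form $b$ is the restriction of the
following form on $\Z_2^p$. We have $b(e_a,e_a)=k_i-1+\varepsilon$ for
$a\in I_i$ with $i\ge1$, and $b(e_a,e_a)=0$ for $a\in I_0$. For $a\ne a'$ we
have $b(e_a,e_{a'})=1$ exactly when $a$ and $a'$ lie in the same block $I_i$
with $i\ge1$. In that case join $a$ and $a'$ by an edge.

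By Lemma \ref{form}, $b(e_a,e_a)$ does not depend on $a$, and
$b(e_a+e_{a'},e_a+e_{a''})$ does not depend on the distinct indices
$a,a',a''$. So the number of edges spanned by a triple has constant parity. The
graph is a union of $r+k_0$ disjoint complete graphs, and this number is even
exactly when the triple meets three of them. Hence there are no edges, or
$r+k_0\le2$. Using the condition on $b(e_a,e_a)$, we are left with the listed
cases and with $B=\Gr_j(\R^p)$, $k_0=0$, where $p$ is even and $2\le j\le p-4$.
There $TB=p\,\xi_1-\xi_1\otimes\xi_1\equiv\xi_1\otimes\xi_1$, which restricts
on $\Gr_2(\R^6)$ to a bundle equivalent to $T\Gr_2(\R^6)$. Lemma \ref{eight}
excludes these Grassmannians, in agreement with \cite{Ta}.

\emph{Case $\D=\C$.} Since $B$ is complex, \eqref{tangent} gives
$\zeta\equiv\fr u(\xi_0)$. So $\zeta\equiv0$ in the listed cases. Otherwise
$k_0\ge2$ and $k_i\ge2$ for some $i\geq1$. Then $B$ contains a copy of
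$\Gr_2(\C^4)$ on which $\xi_0$ is the tautological bundle plus a trivial one,
and Lemma \ref{eight} applies.

\emph{Case $\D=\HH$.} For the type $(p)$ the space $B$ is a point. For the type
$(1,\dots,1)$ with $k_0=0$ it is a maximal flag. For the type $(p-1)$ we have
$TB=\Hom_\HH(\xi_0,\HH^p)-1-\fr u(\xi_0)\equiv\fr u(\xi_0)$, so
$\fr u(\xi_1)\equiv0$ by \eqref{tangent}.

Conversely, let $\zeta\equiv0$ and pull back to $B'=\Sp(p)/\Sp(1)^p$. All cells
of $B'$ have dimension divisible by $4$, so conjugation is trivial on $KU(B')$.
Hence $\zeta\otimes\C-\operatorname{rank}\zeta\in2KU(B')$. Let $E_a$ be the
tautological complex plane bundles and let $z_a=E_a-2$. Since
$\fr u(\xi_i)\otimes\C=S^2(\bigoplus_{a\in I_i}E_a)$, we obtain
\[
P(z)\in2KU(B'),\qquad\text{where}\qquad
P(z)=\sum_{i\ge1}\ \sum_{a\le a'\text{ in }I_i}z_az_{a'} .
\]
The leading terms $u_a\in H^4(B';\Z)$ of $\operatorname{ch}z_a$ generate the
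cohomology ring, and the relations are the elementary symmetric functions
$\sigma_j(u)$. So $P(u)=\delta\,\sigma_2(u)$ modulo $2$ and $\sigma_1(u)$, for
some $\delta\in\Z_2$. Evaluating at $e_a+e_{a'}\in\Z_2^p$ gives
$P(e_a+e_{a'})=\delta$ for all $a\ne a'$. This value is $0$ if $a,a'$ both lie
in $I_0$ or lie in two different blocks of positive index, and it is $1$
otherwise. If $\delta=0$, then $k_0=0$ and the type is $(1,\dots,1)$. If
$\delta=1$, then $r=1$ and $k_0\le1$.
\end{proof}

\begin{proposition}\label{classical}
Theorems \ref{teo1} and \ref{teo2} hold for $\sll(n,\R)$, $\sll(n,\HH)$,
$\so(p,q)$, $\su(p,q)$ and $\spp(p,q)$.
\end{proposition}

\begin{proof}
An isotropic subspace of $\D^{p,q}$ is the graph of an isometric map from a
subspace of $\D^p$ into $\D^q$. So the isotropic flags of a given type form the
bundle of Stiefel manifolds
\[
\pi:\{A\in\Hom_\D(\xi,\D^q):A^*A=1\}\longrightarrow B .
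\]
It has a section, given by $\D^p\subset\D^q$. The total space is $\F_\Theta$,
or two copies of it when $\D=\R$ and $k=p=q$. The vertical tangent bundle has
class $\Hom_\D(\xi,\D^q)-\Herm(\xi)$. Lam's formula
$TB=\bigoplus_{i<j}\Hom_\D(\xi_i,\xi_j)$ \cite{La} then gives
\[
T\F_\Theta=\pi^*\tau,\qquad
\tau=(p+q)\Hom_\D(\xi,\D)-2\Herm(\xi)-\sum_{i\ge1}\fr u(\xi_i)\in KO(B).
\]
We have $\tau\equiv\zeta$, where $\varepsilon$ is the parity of $p+q$ if
$\D=\R$. Because of the section, $\F_\Theta$ is weakly complex exactly when
$\zeta\equiv0$. Lemma \ref{zeta} gives Theorem \ref{teo1} for these three
families.

Suppose that $\F_\Theta$ is weakly complex, of dimension $2n$. It has a stable
complex structure pulled back from $B$, and $c_n=0$ for this structure because
$\dim B<2n$. Moreover $\chi(\F_\Theta)=0$ unless $\D=\R$, $k=1$ and $p,q$ are
odd. Apart from this case, Sutherland's criterion gives an almost complex
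structure.

The remaining flag is the quadric, with $2n=p+q-2$. The case $p=1$ is covered
by Proposition \ref{maxac}. For $p\ge3$ the quadric has the rational cohomology
of $S^{2n}$. An almost complex structure lifts to $S^{p-1}\times S^{q-1}$,
where it has $c_j=0$ for $0<j<n$ and $c_n=4$. By Bott's integrality theorem
$(n-1)!$ divides $4$, so $n\le3$. The case $n=2$ contradicts the identity
$c_1^2=2\chi+3\operatorname{sign}$. For $n=3$ an almost complex structure
exists: on an oriented $6$-manifold the only obstruction is the integral class
$W_3$, and it vanishes on weakly complex manifolds.

Finally, the flags of $\sll(n,\R)$ and $\sll(n,\HH)$ are the manifolds $B$ with
$k_0=0$ and $r\ge2$, so Lemma \ref{zeta} applies to them. The weakly complex
intermediate ones have odd dimension, except for $\Gr_2(\R^4)$, which is the
quadric of $\so(3,3)$. The maximal ones are covered by Proposition
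\ref{maxac}.
\end{proof}

\begin{proposition}\label{sucomplex}
Every weakly complex flag manifold of $\su(p,q)$ of even dimension admits a
complex structure.
\end{proposition}

\begin{proof}
The types $(1,\dots,1)$ are covered by Proposition \ref{hermitian}. Let
$k\ge p-1$. The manifold of unitary $k$-frames in $\C^p$ is then a group $U$,
namely $\Un(p)$ or $\SU(p)$. The group $H=\prod_{i\ge1}\Un(k_i)$ acts on it by
right translations. Projection to $\C^q$ exhibits $\F_\Theta$ as a bundle with
fibre $U$ and structure group $H$ over a complex flag manifold of $\C^q$. The
principal $H$-bundle is a reduction of the holomorphic $H_\C$-bundle of frames
of the successive quotients.

As $\dim U$ is even, $U$ has a right-invariant complex structure. The action of
$H$ on this compact complex manifold extends to a holomorphic action of
$H_\C$. The associated holomorphic bundle is diffeomorphic to $\F_\Theta$.
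\end{proof}

\subsection{Flags of $\spp(n,\R)$, $\so^*(2n)$, $\fr e_{6(-14)}$,
$\fr e_{7(-25)}$ and $\fr e_{6(-26)}$}

Both intermediate flags of $\fr e_{6(-26)}$ are $\OO P^2$, which is not weakly
complex by Lemma \ref{eight}. For the other algebras we prove the converse of
Proposition \ref{hermitian}.

\begin{proposition}\label{hermconverse}
Let $\mg$ be $\spp(n,\R)$, $\so^*(2n)$ with $n\ge5$, $\fr e_{6(-14)}$ or
$\fr e_{7(-25)}$. If $\F_\Theta$ is weakly complex, then
$\Theta=\{\alpha_{k+1},\dots,\alpha_l\}$ for some $k\le l$.
\end{proposition}

\begin{proof}
Suppose that $\Theta$ is not of this form.
\begin{itemize}
\item Case $\spp(n,\R)$. Here
$\F_\Theta=\Un(n)/\bigl(\prod\mathrm O(k_i)\times\Un(n-k)\bigr)$, and some
$j=k_i$ is at least $2$. So $\F_\Theta$ is fibred by $\Un(j)/\mathrm O(j)$,
whose tangent bundle is equivalent to $\Lambda^2\R^j$. If $j$ is even, this
fibre is not orientable. If $j$ is odd, restrict to $\SU(j)/\SO(j)$. There
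$w_2(\Lambda^2\R^j)=(j-2)w_2(\R^j)\ne0$, while the second integral cohomology
group is zero.

\item Case $\so^*(2n)$. Here
$\F_\Theta=\Un(n)/\bigl(\prod\Sp(k_i)\times\Un(n-2k)\bigr)$, and some $k_i$ is
at least $2$. Choose a standard $\Sp(2)\subset\Sp(k_i)$ and a standard
$\SU(5)\subset\Un(n)$ containing it. As an $\Sp(2)$-module, $\mk_\Theta$ is the
sum of $\spp(2)$, a complex module and a trivial module. So the pullback of
$T\F_\Theta$ to $\SU(5)/\Sp(2)$ is detected, by Lemma \ref{nine}.

\item Case $\fr e_{7(-25)}$. We have
$\mg(\{\alpha_1,\alpha_2\})=\fr e_{6(-26)}$. For
$\Theta=\{\alpha_1,\alpha_2\}$ we get $\mk_\Theta=\fr f_4\subset\fr e_6$, and
Lemma \ref{nine} applies. If $\Theta$ is $\{\alpha_1\}$, $\{\alpha_2\}$ or
$\{\alpha_1,\alpha_3\}$, then $\mk_\Theta$ is $\so(9)$ or $\so(9)\oplus\R$,
with $\so(9)\subset\fr f_4$. The pullback of $T\F_\Theta$ to $F_4/\Spin(9)$ is
then equivalent to $T\OO P^2$.

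\item Case $\fr e_{6(-14)}$. Here $\Theta=\{\alpha_1\}$,
$\mg(\Theta)=\so(1,7)$, $\mk=\so(10)\oplus\R$ and $\mk_\Theta=\so(7)\oplus\R$.
The module $\mk/\mk_\Theta$ contains spin modules of $\so(7)$, so $\so(7)$ acts
on $\R^{10}$ by its spin module plus a trivial plane. Thus $\Spin(10)/\Spin(7)$
is the sphere bundle of the bundle $S$ over $S^9=\Spin(10)/\Spin(9)$ defined by
the spin module $\R^{16}$. On it, the pullbacks of $T\F_\Theta$ and $S$ are
equivalent. The sphere bundle has a section, so it suffices to show that
$S\not\equiv0$.

The clutching map of $\Spin(10)\to S^9$ is the Clifford product $x\mapsto xe$,
with $x\in S^8$ and $e$ fixed. On $\R^{16}$, the vector $x$ acts as an
involution whose eigenspaces form the half-spinor bundles $S^\pm$ of $S^8$. So
the pullback of $S$ under $S^8\times S^1\to S^9$ is
$S^+\oplus(\lambda\otimes S^-)$. Its index is $\eta\cdot\ind_{S^8}(S^-)\ne0$,
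as in Lemma \ref{loop}.\qedhere
\end{itemize}
\end{proof}

\subsection{Flags of the split forms of $G_2$, $E_6$, $E_7$ and $E_8$}

The two intermediate flags of $G_2$ fail the condition of Lemma \ref{basic}(2).
The diagram of $E_n$ is the chain
$\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_n$, with $\alpha_2$ joined to
$\alpha_4$. Suppose that $\Theta\ne\emptyset$ and that $\F_\Theta$ is weakly
complex, and put $S=\Sigma\setminus\Theta$. Lemma \ref{form}, applied to the
pullback of $\mk_\Theta$, concerns the form
\[
b(x,y)=\sum_{\beta\in\langle\Theta\rangle^+}(\beta,x)(\beta,y)
=\sum_\Gamma h_\Gamma\,(x_\Gamma,y_\Gamma)\pmod 2 .
\]
Here $\Gamma$ runs over the components of $\Theta$, $h_\Gamma$ is the Coxeter
number, and $x_\Gamma$ is the orthogonal projection of $x$ to the span of
$\Gamma$. If $\alpha\in S$ is attached to the $s$-th node of $\Gamma$, then
$-\alpha_\Gamma$ is the fundamental weight $\omega_s$ of $\Gamma$. In type
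$A_{h-1}$ we have $h(\omega_s,\omega_t)=s(h-t)$ for $s\le t$. Since the diagram
is a tree, evaluating $b$ on pairs of simple roots gives three rules.
\begin{enumerate}
\item[(a)] All the $h_\Gamma$ have the same parity. If they are odd, no two
nodes of $S$ are adjacent.
\item[(b)] For each $\alpha\in S$, the integer
$\sum_\Gamma h_\Gamma|\alpha_\Gamma|^2$ is even.
\item[(c)] If two nodes of $S$ are attached to $\Gamma$ at the nodes $s$ and
$t$, then $h_\Gamma(\omega_s,\omega_t)$ is even. In particular they are not
attached at opposite ends of a component of type $A$, nor both to a component
$A_1$.
\end{enumerate}

\begin{lemma}\label{minimalE}
The set $S$ has at least two elements.
\end{lemma}

\begin{proof}
Let $S=\{\alpha_i\}$. Rule (a) excludes $i=3,4,5$ in $E_6$, $i=4$ in $E_7$, and
$i=3,4,5,6$ in $E_8$. Rule (b) excludes the following cases.
\begin{center}
\begin{tabular}{|c|c|ccc|cccc|}
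\hline
Type & $E_6$ & \multicolumn{3}{c|}{$E_7$} & \multicolumn{4}{c|}{$E_8$}\\
\hline
$i$ & 2 & 1 & 3 & 6 & 1 & 2 & 7 & 8\\
$\Theta$ & $A_5$ & $D_6$ & $A_1+A_5$ & $D_5+A_1$ & $D_7$ & $A_7$ & $E_6+A_1$ & $E_7$\\
$\sum h_\Gamma|\alpha_\Gamma|^2$ & 9 & 15 & 9 & 11 & 21 & 15 & 17 & 27\\
\hline
\end{tabular}
\end{center}
Four cases remain. In $E_7$ we have $\mk=\su(8)$. The subalgebra $\sll(8,\R)$
meets it in a copy of $\so(8)$ which acts on $\C^8$ by a half-spin
representation.
\begin{itemize}
\item $E_6$, $i=1$ or $6$. The universal cover is
$\Sp(4)/(\Sp(2)\times\Sp(2))$. It contains $\HH P^2$ with complex normal
bundle, and Lemma \ref{eight} applies.
\item $E_7$, $i=7$. The universal cover is $\SU(8)/\Sp(4)$, and Lemma
\ref{nine} applies.
\item $E_7$, $i=5$. All subsystems $A_4+A_2$ of $E_7$ are conjugate \cite{Dy}.
So we may take $\mk_\Theta=\so(5)\oplus\so(3)\subset\so(8)$. A covering of
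$\F_\Theta$ is then fibred by manifolds covered by $\widetilde\Gr_3(\R^8)$, and
Lemma \ref{eight} applies.
\item $E_7$, $i=2$. The universal cover is $\SU(8)/\Spin(7)$. By
\eqref{retract} it suffices to show that $V=\so(7)\not\equiv0$ over
$\Un(8)/\Spin(7)$. Let $C=\Spin(4)\cdot\Spin(3)$, which centralizes the
involution $e_1e_2e_3e_4$. Let $g_t$ act by $e^{i\pi t}$ on the
$(-1)$-eigenspace of this involution in $\C^8$, and trivially on its
complement. On $\Spin(7)/C=\widetilde\Gr_3(\R^7)$ we have
$V_-=7\xi-\xi\otimes\xi$, so $s_3(V_-)=w_3(\xi)$. By the Gysin sequence of the
double cover, the relations between $w_2$ and $w_3$ are generated by the dual
classes $\bar w_5=0$, $\bar w_6=w_2^3+w_3^2$ and $\bar w_7$. Hence $w_3^2\ne0$,
and Lemma \ref{loop}(3) applies.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{typeE}
No intermediate flag of the split form of $E_6$, $E_7$ or $E_8$ is weakly
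complex.
\end{proposition}

\begin{proof}
By Lemma \ref{minimalE} we have $|S|\ge2$.

\emph{Suppose that the $h_\Gamma$ are odd.} Then all components have type
$A_{2m}$. If $\alpha_3$ were in $S$, then $\alpha_1$ would be a component $A_1$
or an adjacent node of $S$. So $\alpha_3\in\Theta$, and likewise
$\alpha_4\in\Theta$. Let $\Gamma$ be the component containing them.

If $\alpha_5\in S$, then $\Gamma$ is $\{\alpha_3,\alpha_4\}$ or
$\{\alpha_1,\alpha_3,\alpha_4,\alpha_2\}$. The first case violates (c). In the
second case, the next node of $S$ after $\alpha_5$ violates (a) or (c).

If $\alpha_5\in\Theta$, then $\alpha_2\in S$. When $\alpha_1\in S$, rule (c)
fails with $(s,t)=(1,2)$. Otherwise a second node of $S$ is attached at the far
end of $\Gamma$, and (c) fails with $(s,t)=(3,h_\Gamma-1)$.

\emph{Suppose that the $h_\Gamma$ are even.} For $\alpha\in S$ let
$\Delta_\alpha$ be the component of $\Theta\cup\{\alpha\}$ containing $\alpha$.
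By Lemmas \ref{basic}(1) and \ref{minimalE}, it is not of type $E$. By
Proposition \ref{classical}, $\alpha$ is an end of $\Delta_\alpha$, or the
middle node of $A_3$ or $A_5$. The middle node of $A_5$ would give
$h_\Gamma=3$. The middle node of $A_3$ would, by (c), be adjacent to two ends
of the diagram of $E_n$, which is impossible. So each $\alpha\in S$ is attached
to at most one component. By (b), it is never attached at an end of a component
of type $A$. It follows that $\Theta$ is connected and contains $\alpha_4$.

Assume that $\Theta$ is not of type $A$, so that it contains
$\alpha_2,\dots,\alpha_5$. If it contains $\alpha_1$ or $\alpha_6$, some
$\Delta_\alpha$ has type $E$. Otherwise $\Theta=D_4$, and the pair
$\alpha_1,\alpha_6$ violates (c), with value $3$.

So $\Theta$ is a chain joining two ends of the diagram. Since $h_\Theta$ is
even and $|S|\ge2$, the only possibility is
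$\Theta=\{\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7\}$ in $E_7$. The
subalgebra $\mg(\Theta)\oplus\sll(3,\R)$ of maximal rank gives
\[
\su(8)=\so(6)\oplus\so(3)\oplus(\Lambda^2\R^6\otimes\R^3).
\]
Thus the commutant of $\mk_\Theta=\su(4)$ on $\C^8$ has dimension $4$, and
$\C^8$ is the sum of two isomorphic four-dimensional modules. A standard
$\SU(2)\subset\SU(4)$ therefore acts by $E\oplus E\oplus\C^4$. This gives a map
$X_0\to\F_\Theta$, under which $\su(4)$ pulls back to a bundle equivalent to
$\su(2)\equiv TX_0$. This contradicts Lemma \ref{nine}.
\end{proof}

\subsection{Flags with restricted root system $F_4$}

We keep the notation of Lemma \ref{product} and denote subsets of $\Sigma$ by
their indices.

\begin{proposition}\label{typeF}
The only weakly complex intermediate flag of $\fr f_{4(4)}$, $\fr e_{6(2)}$,
$\fr e_{7(-5)}$ or $\fr e_{8(-24)}$ is the one with $\Theta=\{1,2\}$.
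\end{proposition}

\begin{proof}
That flag is weakly complex by Lemma \ref{product}. For the other sets, apart
from $\{3,4\}$, Lemma \ref{basic}(2) requires the following numbers to be even.
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$\Theta$ & $-\langle2\rho_\Theta,\alpha^\vee\rangle$ &
$\Theta$ & $-\langle2\rho_\Theta,\alpha^\vee\rangle$\\
\hline
$\{1\},\{2\},\{1,4\},\{2,4\}$ & $1$ & $\{3\},\{4\}$ & $d$\\
$\{1,3,4\}$ & $1+2d$ & $\{2,3\}$ & $2+d$\\
$\{1,3\}$ & $d$ and $1+d$ & $\{1,2,4\}$ & $4+d$\\
$\{2,3,4\}$ & $3+3d$ & $\{1,2,3\}$ & $6+3d$\\
\hline
\end{tabular}
\end{center}
Let $U\subset K$ be the connected subgroup with Lie algebra
$\fr u=\mk\cap\mg(\{3,4\})$. It is locally $\SO(3)$, $\SU(3)$, $\Sp(3)$ or
$F_4$. It commutes with the copy of $\sll(3,\R)$ defined by $\alpha_1$ and the
lowest root. So $g_t=\exp(\pi tZ_{\alpha_1})$ lies in a compact semisimple
group centralizing $U$, and $g_1=\gamma_{\alpha_1}\in M$ has finite order.

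\emph{Case $d=1$.} The remaining sets are $\{3,4\}$ and $\{2,3,4\}$. The first
is excluded by Lemma \ref{basic}(1) and Proposition \ref{hermconverse}, since
$\mg(\{2,3,4\})=\spp(3,\R)$.

For the second take $K=\Sp(3)\times\Sp(1)$. Here $\mk_\Theta=\fr u(3)$, and $U$
is the image of $\SO(3)\subset\SU(3)$, so $U\cong\SO(3)$. Apply Lemma
\ref{loop} with $C=U$, $H=K_\Theta$ and $V=\mk_\Theta$. Then $V_-=S^2\R^3$ and
$s_3(V_-)=w_3(\R^3)$. In positive degrees up to $5$, the mod $2$ cohomology of
$K$ is concentrated in degree $3$. By the spectral sequence of
$K\to K/U\to B\SO(3)$, the kernel of $H^6(B\SO(3);\Z_2)\to H^6(K/U;\Z_2)$ lies
in the span of $w_2^3$. So $w_3^2\ne0$, and Lemma \ref{loop}(3) applies.

\emph{Case $d=2,4,8$.} The remaining sets are $\{3\}$, $\{4\}$, $\{3,4\}$,
$\{2,3\}$, $\{1,2,3\}$ and $\{1,2,4\}$. Choose $j\in\Theta\cap\{3,4\}$, so that
$\mg(\{j\})=\so(1,d+1)$. Let $C\subset U$ be the connected group with Lie
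algebra $\fr c=[\mk_{\{j\}},\mk_{\{j\}}]$, which is $\su(2)$,
$\spp(2)\oplus\spp(1)$ or $\so(9)$. It acts on
$W=\fr p\cap\mg(\{j\})=\R^{d+1}$. We claim that both $\fr c$ and $W$ are
detected over $K/C$, in dimension $8$ if $d=4,8$ and in dimension $9$ if $d=2$.

For $d=4,8$ the space $U/C$ is $\HH P^2$ or $\OO P^2$. The $U$-module of
traceless Hermitian $3\times3$ matrices restricts to $W\oplus T(U/C)\oplus\R$.
So $W\equiv T(U/C)\equiv\fr c$ over $U/C$, and Lemma \ref{eight} applies. For
$d=2$, the subalgebra $\sll(3,\R)\oplus\sll(3,\C)$ gives
\[
\su(6)\oplus\spp(1)=\so(3)\oplus\su(3)\oplus\bigl(\R^3\otimes\Herm(\C^3)\bigr).
\]
Hence the commutant of $\su(3)$ on $\C^6$ has dimension $4$, and $\C^6$ is the
sum of two isomorphic three-dimensional modules. So $C$ acts by
$E\oplus E\oplus\C^2$. This gives a map $X_0\to K/C$, and Lemma \ref{nine}
applies because $W=\fr c=\su(2)$. The claim is proved.

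Now restrict the module $\mk_\Theta$ to $C$.
\begin{itemize}
\item For $\{3\}$, $\{4\}$ and $\{1,2,4\}$ it is $\fr c$ plus a trivial module.
\item For $\{1,2,3\}$ we have $\mg(\Theta)=\so(3,d+3)$, and it is
$\fr c\oplus2W$ plus a trivial module.
\item For $\{3,4\}$ and $d=2$ it is $\fr c\oplus E\oplus\R$.
\end{itemize}
In these cases $T\F_\Theta$ is detected, by the claim. For $\{3,4\}$ and
$d=4,8$ use Lemma \ref{basic}(1) and Proposition \ref{hermconverse}, since
$\mg(\{2,3,4\})$ is $\so^*(12)$ or $\fr e_{7(-25)}$.

Finally let $\Theta=\{2,3\}$, so that $\mg(\Theta)=\so(2,d+2)$. The
$(-1)$-eigenspace of $\gamma_{\alpha_1}$ on $V=\mk_\Theta$ is
\[
V_-=\mk_{\alpha_2}\oplus\mk_{\alpha_2+\alpha_3}\oplus\mk_{\alpha_2+2\alpha_3}
\cong\bigl(\so(2)\oplus\so(d+2)\bigr)/\so(d+1)=W\oplus\R .
\]
By the claim, $V\not\equiv0$ follows from Lemma \ref{loop}(1) if $d=4,8$, and
from Lemma \ref{loop}(2) if $d=2$.
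\end{proof}

\subsection{Proofs of the main theorems}

The algebras $\so^*(6)$ and $\so^*(8)$ are isomorphic to $\su(1,3)$ and
$\so(2,6)$, and $\fr f_{4(-20)}$ has no intermediate flag. So the preceding
subsections cover all real forms.

\begin{proof}[Proof of Theorem \ref{teo1}]
Maximal flags are weakly complex by Proposition \ref{maxac}. The intermediate
flags of $\fr e_{6(-26)}$ and $\fr g_{2(2)}$ were excluded above. The others
are decided by Propositions \ref{hermitian}, \ref{classical},
\ref{hermconverse}, \ref{typeE} and \ref{typeF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Maximal flags are treated in Proposition \ref{maxac}, and the first four items
of Theorem \ref{teo1} in Proposition \ref{classical}. The even-dimensional
flags in the fifth item are complex by Proposition \ref{hermitian}. The flags
in the last item have odd dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
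Let $\F_\Theta$ be almost complex. If it is maximal, Theorem \ref{teo2} and the
hypothesis imply that $\mg$ is split, or of Hermitian type, or has root system
$F_4$; note that the flag of $\fr f_{4(-20)}$ is $S^{15}$. Proposition
\ref{maxc} then applies. If it is intermediate, it belongs to the third or the
fifth item of Theorem \ref{teo1}, and Proposition \ref{sucomplex} or
\ref{hermitian} applies.
\end{proof}

\begin{remark}
A flag manifold of a semisimple algebra is a product of flag manifolds of its
simple ideals, and it is weakly complex exactly when each factor is. Suppose
that it is weakly complex, of even dimension, with $\chi=0$. Then some factor
has odd dimension or, by Theorem \ref{teo2}, is almost complex with $\chi=0$.
In both cases there is a product stable complex structure with vanishing top
Chern class. So the flag manifold is almost complex.
\end{remark}

\end{document}
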